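\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\RR}{\mathbb{R}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\so}{\mathsf{o}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\mom}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\pf}[1]{\vskip6pt\noindent\textbf{Proof of #1:}\ }
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}\ }
\newcommand{\fin}{\hfill$\diamondsuit$\vskip6pt}

\begin{document}

\title{Stability of Couette flow and macroscopic limit\\ in a multiscale model for concentrated suspensions}
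\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} Canc\`es, Catto, Gati and Le Bris coupled the H\'ebraud--Lequeux equation to the balance of momentum in order to describe inhomogeneous shear flows of pastes. They proved well-posedness in the presence of an artificial viscosity. We study the long-time behavior of this system. We prove that the uniform Couette flow is nonlinearly and exponentially stable for every nonzero wall velocity and all values of the material parameters, with or without artificial viscosity. The main step is an inequality for the mesoscopic equation: around any steady shear, its complex viscosity has a positive real part at every frequency. As a second consequence, we show that at large Reynolds number the system reduces, uniformly in time, to the equation of a generalized Newtonian fluid. This holds for smooth, well-prepared data with positive shear rate, however far from the Couette flow, and the corresponding solutions converge to that flow.

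%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Mechanical background and the coupled system}

A paste sheared between two plates may settle into a uniform flow. It may also split into bands, or oscillate. One of the first things to ask of a constitutive model is which of these behaviors it predicts.

In the model of H\'ebraud and Lequeux \cite{HL} (HL for short), the state of the material is the law $p$ of the stress $\sigma$ carried by a mesoscopic block. Blocks are loaded elastically. Above a threshold they relax to zero stress at a fixed rate, and each relaxation acts as a noise on the other blocks. Canc\`es, Catto, Gati and Le Bris \cite{CCGL} placed one such equation at each point $y\in\Omega=(0,1)$ of the gap and coupled these equations through the velocity $U(t,y)$. In dimensionless form their system is
\begin{subequations}\label{sys}
\begin{align}
&\rho\,\partial_tU=\partial_y\tau+\mu\,\partial^2_{yy}U,\qquad \tau=\int_\RR\sigma p\,d\sigma,\qquad U(t,0)=0,\quad U(t,1)=V,\label{sysU}\\
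&\partial_tp=-G_0\,\partial_yU\,\partial_\sigma p+D(p)\,\partial^2_{\sigma\sigma}p-\chi p+\frac{D(p)}{\alpha}\,\delta_0,\qquad D(p)=\alpha\int_\RR\chi p\,d\sigma.\label{sysp}
\end{align}
\end{subequations}
Here $\chi$ is the indicator function of $\{|\sigma|>1\}$. The Reynolds number $\rho$, the elastic modulus $G_0$ and the fragility $\alpha$ are positive. The viscosity $\mu\ge0$ was introduced in \cite{CCGL} as a regularization, and global well-posedness is proved there for $\mu>0$ and nondegenerate data. We take the wall velocity $V$ constant and nonzero, and by symmetry $V>0$.

For each constant value $b>0$ of $G_0\partial_yU$, equation \eqref{sysp} has exactly one stationary probability density $P_b$, and $D_b:=D(P_b)>0$ \cite[Section 5]{CCG}. The \emph{flow curve} is $\tau_\infty(b)=\int\sigma P_b$. For $\alpha<1/2$ it obeys a Herschel--Bulkley law $\tau_\infty(b)\approx\tau_c+C\sqrt b$ as $b\to0$, with a yield stress $\tau_c>0$ \cite{HL,O,OR}. The pair $(Vy,P_{G_0V})$ is a steady solution of \eqref{sys}, which we call the \emph{Couette flow}.

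\medskip
To our knowledge, the stability of this solution has not been established. Canc\`es and Le Bris \cite{CL} took up the long-time behavior of \eqref{sys} and applied an entropy method to the kinetic equation. Gim\'enez et al.\ \cite{GMVA} studied the stability of equilibria of the HL equation alone, analytically and numerically. Benoit, He, Le Bris and Leli\`evre \cite{BHLL} proved the local stability of Couette flow, for $\mu>0$, when \eqref{sysp} is replaced by two ordinary differential equations. Benoit, Le Bris and Leli\`evre \cite{BLL} derived a macroscopic law from \eqref{sysp} when the shear rate is prescribed and the diffusion term is dropped.

Monotonicity of the flow curve would not settle the question, since it concerns only the zero frequency. When $\alpha$ and $b$ are small, blocks are loaded and reset almost periodically, so that \eqref{sysp} has weakly damped resonances. These could feed the elastic waves in the gap. Oscillatory instabilities do occur in a variant of the HL model, as Bouchaud et al.\ found by a linear analysis \cite{BGTZ}.

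We show in Section~\ref{s2} that nothing of this kind happens in \eqref{sys}, for any values of the parameters. In Section~\ref{s3} we use the same estimates to derive the macroscopic equation of the fluid.

\vskip6pt
\noindent{\bf Notation:} For $j=0,1,2$, $X^j$ is the space of functions $q$ such that $(1+\sigma^2)q\in H^j(\RR)$ and $\int q=0$. We write $\mom q=\int\sigma q$, and a prime on a function of $\sigma$ stands for $\partial_\sigma$. For $0<T\le\infty$ we set
\[
\cP_T=H^1(0,T;X^0)\cap L^2(0,T;X^2).
\]
This space embeds in the bounded continuous functions with values in $X^1$, and $X^1$ is its trace space. A \emph{strong solution} of \eqref{sys} is a solution such that, for each finite $T$,
\[
U-Vy\in L^2(0,T;H^2\cap H^1_0(\Omega))\cap H^1(0,T;L^2(\Omega)),\qquad p-P_{G_0V}\in H^1(\Omega;\cP_T).
\]
The Dirac mass does not conflict with this regularity, because $\partial_\sigma p$ and $P_b'$ both jump by $-1/\alpha$ at $\sigma=0$.

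%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Stability of the Couette flow}\label{s2}

\begin{theorem}\label{main}
Let $\alpha,\rho,G_0,V>0$ and $b=G_0V$. There exist positive constants $\epsilon_0,\nu,C$ such that the following holds for every $\mu\ge0$. Let $U_0=Vy+u_0$ and $p_0=P_b+q_0\ge0$, where $u_0\in H^2\cap H^1_0(\Omega)$, $q_0\in H^1(\Omega;X^1)$, $\partial_y\mom{q_0}\in H^1_0(\Omega)$ and
\begin{equation}\label{data}
\epsilon:=\|u_0\|_{H^2}+\|q_0\|_{H^1(\Omega;X^1)}+\|\partial_y\mom{q_0}\|_{H^1}\le\epsilon_0 .
\end{equation}
Then \eqref{sys} has a unique global strong solution with these initial data. It satisfies $p\ge0$ and
\[
\|U(t)-Vy\|_{H^1(\Omega)}+\|p(t)-P_b\|_{H^1(\Omega;X^1)}\le C\epsilon\,e^{-\nu t}\qquad\text{for all }t\ge0 .
\]
\end{theorem}

The constants do not depend on $\mu$, and the inviscid case is included. When $\mu=0$, the condition on $\partial_y\mom{q_0}$ is the usual compatibility condition at the walls.

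Some restriction on the data is necessary. Suppose that $b_1>G_0V$ and $\tau_\infty(b_1)+\mu b_1/G_0<1$. A layer of width $G_0V/b_1$ in the state $P_{b_1}$ can then coexist for all time with an unsheared layer in which $p$ is supported in $[-1,1]$. We do not determine the full basin of attraction of the Couette flow, but Theorem~\ref{macro} shows that it contains large data when $\rho$ is large.

\medskip
Set $U=Vy+u$ and $p=P_b+q$. Since $D_b(P_b''+\delta_0/\alpha)=bP_b'+\chi P_b$, system \eqref{sys} becomes
\begin{subequations}\label{pert}
\begin{align}
\rho\,\partial_tu&=\mu\,\partial^2_{yy}u+\partial_y\mom q,\label{pertu}\\
\partial_tq&=\cL_bq-G_0\,\partial_yu\,P_b'-G_0\,\partial_yu\,q'+D(q)\,q'',\label{pertq}
\end{align}
\end{subequations}
where $\cL_b:X^2\to X^0$ is given by
\[
\cL_bq=D_bq''-bq'-\chi q+\frac{D(q)}{D_b}\,(bP_b'+\chi P_b).
\]
Integration by parts gives
\begin{equation}\label{moments}
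\mom{\cL_bq}=-\mom{\chi q},\qquad \mom{P_b'}=-1 .
\end{equation}
The linear response of the stress to the shear rate is described by the \emph{complex viscosity}
\[
\eta_b(\lambda)=-\mom{(\lambda-\cL_b)^{-1}P_b'} .
\]
Theorem~\ref{main} rests on the following result.

\begin{theorem}\label{passive}
Let $\alpha,b>0$. The operator $\cL_b$ generates an exponentially decaying analytic semigroup on $X^0$, and
\begin{equation}\label{eq:passive}
\Re\eta_b(i\varpi)\ \ge\ \frac{D_b}{40\,\alpha}\;\frac{1}{\big(1+b^2/(4D_b)\big)^2+\varpi^2}\qquad\text{for all }\varpi\in\RR .
\end{equation}
The map $b\mapsto P_b-P_1\in X^2$ is smooth, and $\frac{d}{db}\tau_\infty(b)=\eta_b(0)>0$.
\end{theorem}

Inequality \eqref{eq:passive} says that a small oscillation superposed on a steady shear cannot extract energy from it. In the language of viscoelasticity, the relaxation kernel is strongly positive definite. That this property leads to stability is a classical idea; see \cite{DN,RHN}, and \cite{CHP} for an application to a molecular model. The difficulty here is to prove the property.

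In Section~\ref{s21} we compute $\eta_b$. In Section~\ref{s22} we reduce Theorem~\ref{passive} to an estimate of phases, which is proved at low frequency in Section~\ref{s23} and at high frequency in Section~\ref{s24}. The notation introduced in these four sections is local to them. Sections~\ref{s25} and \ref{s26} treat the coupled system.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{The complex viscosity has a closed form}\label{s21}

Let $k=1/D_b$, $c=kb/2$ and $m=\sqrt{c^2+k}$. For $z=k\lambda$ with $\Re z\ge0$, put
\begin{gather*}
x=x_1+ix_2=\sqrt{c^2+z},\qquad \zeta=\zeta_1+i\zeta_2=\sqrt{m^2+z},\\
\se=x\tanh x,\qquad \so=x\coth x,\qquad d=\so-\se=\frac{2x}{\sinh 2x},
\end{gather*}
and let $\se_0,\so_0,d_0$ be the values at $z=0$. We use the divided differences
\[
Y=\frac{\zeta-m}{z}=\frac1{\zeta+m},\qquad E=\frac{\se-\se_0}{z},\qquad O=\frac{\so-\so_0}{z},\qquad \cC=\frac1z\Big(1-\frac{\cosh c}{\cosh x}\Big),
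\]
and the functions
\begin{gather*}
\varphi=\frac{(m+\se_0)\cosh c}{(\zeta+\se)\cosh x},\qquad \cD=\frac{(\zeta+\se)(1-\varphi)}{z}=Y+E+(m+\se_0)\,\cC,\\
A_e=\zeta+\se+kE,\quad B_e=\zeta+\se-kY,\quad A_o=\zeta+\so+kO,\quad B_o=\zeta+\so-kY,\\
R_e=B_e/A_e,\qquad R_o=B_o/A_o,\qquad K=A_e/\cD .
\end{gather*}
With $\Lambda_n=c^2+n^2\pi^2$, the classical expansions give
\begin{equation}\label{expan}
O=\sum_{n\ge1}\frac{2n^2\pi^2}{\Lambda_n(\Lambda_n+z)},\qquad
\frac{\cosh x}{\cosh c}=\prod_{n\ge1}\Big(1+\frac{z}{\Lambda_{n-1/2}}\Big),\qquad
\frac{d_0}{d}=\prod_{n\ge1}\Big(1+\frac{z}{\Lambda_{n/2}}\Big),
\end{equation}
and $E$ is given by the series for $O$ with $n-\frac12$ in place of $n$. Hence $\Re\zeta\ge m$, $\Re\se\ge\se_0$, $\Re\so\ge\so_0$, and $|\varphi|<1$ for $z\neq0$. The numbers $A_e,B_e,A_o,B_o$ have positive real parts, and $\cD\neq0$.

We also need the constants
\[
\Delta=\frac{m+\so_0}{m+\se_0}\tanh c,\qquad \iota=\frac{m}{(m+\so_0)\sinh^2c},\qquad g=\frac{2kd_0}{m+\so_0},\qquad \varkappa=\frac{2cm}{\Delta}-m^2-c^2 .
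\]
They satisfy $\max(c/m,\tanh c)\le\Delta\le1$, and therefore $|\varkappa|\le k$. Finally, let $\widetilde R=1+\iota R_o$ and
\begin{equation}\label{MNS}
\begin{gathered}
M=2c+\frac{\coth c}{k}\,K\,(mR_o+\se_0R_e)=2c\Big[1+\frac{\iota}{g}\,K\Big(R_o+\frac{\se_0}{m}R_e\Big)\Big],\\
N=\widetilde R\,\Big(1+\frac{\zeta}{z+k}\Big)+\frac{m+\varkappa Y}{z+k},\qquad S=\frac{Y(\zeta+c\Delta)}{z+k}.
\end{gathered}
\end{equation}
These three functions are analytic in a neighborhood of $\{\Re z\ge0\}$.

\begin{lemma}\label{formula}
Let $\Re\lambda\ge0$ and $\beta\in\mathbb C$. Suppose that $q\in X^2$ solves $(\lambda-\cL_b)q=-\beta P_b'$, and let $\gamma=D(q)/D_b$. Then
\[
M\gamma=k\beta,\qquad k\alpha\mom{\chi q}=\Delta N\gamma+kS\beta .
\]
If $\beta=\gamma=0$, then $q=0$.
\end{lemma}

\pf{Lemma \ref{formula}}
We have $\alpha P_b=\exp(c\sigma)\Gamma$, where $\Gamma$ is the even decaying solution of $-\Gamma''+(c^2+k\chi)\Gamma=\delta_0$. For $|\sigma|\ge1$,
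\[
\Gamma=\Gamma_1\exp(-m(|\sigma|-1)),\qquad \Gamma_1=\frac{1}{2(m+\se_0)\cosh c}.
\]
The numbers $J_\pm=k\alpha\int_{\pm\sigma>1}P_b=(m\pm c)\exp(\pm c)\Gamma_1$ satisfy $J_++J_-=1$ and $J_+-J_-=\Delta$.

Let $T(\sigma)=\alpha\int_\sigma^\infty q=-\alpha\int_{-\infty}^\sigma q$ and $a=k\beta-2c\gamma$. Since $\gamma=kT(1)-kT(-1)$, there is a number $j$ such that $kT(\pm1)=j\pm\gamma J_\pm$. Integrate the equation for $q$ once and put $v=\exp(-c\sigma)T$. This gives
\begin{equation}\label{eqv}
\begin{aligned}
x^2v-v''&=a\Gamma-j\exp(-c\sigma)&&\text{for }|\sigma|<1,\\
\zeta^2v-v''&=(a+c\gamma\pm m\gamma)\,\Gamma&&\text{for }\pm\sigma>1 .
\end{aligned}
\end{equation}
As $T$ is bounded and $\Re\zeta>c$, for $\pm\sigma>1$ we have
\begin{equation}\label{outer}
v=v(\pm1)\exp(-\zeta(|\sigma|-1))+(a+c\gamma\pm m\gamma)\,\frac{\Gamma-\Gamma_1\exp(-\zeta(|\sigma|-1))}{z},
\end{equation}
where the quotient is replaced by its limit if $z=0$. The even and odd parts $v_e,v_o$ of $v$ therefore satisfy, at $\sigma=1$,
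\begin{align*}
kv_e&=j\cosh c+c\gamma\Gamma_1,& v_e'+\zeta v_e&=(a+c\gamma)\Gamma_1Y,\\
kv_o&=-j\sinh c+m\gamma\Gamma_1,& v_o'+\zeta v_o&=m\gamma\Gamma_1Y .
\end{align*}
We test the even and odd parts of \eqref{eqv} on $(0,1)$ against $\cosh x\sigma/\cosh x$ and $\sinh x\sigma/\sinh x$ respectively, and obtain
\[
\se\,v_e(1)-v_e'(1)=a\Gamma_1(\cD-Y)-jE\cosh c,\qquad \so\,v_o(1)-v_o'(1)=jO\sinh c .
\]
Eliminating the boundary values, we get
\begin{equation}\label{evenodd}
jA_e\cosh c+c\gamma\Gamma_1B_e=ka\Gamma_1\cD,\qquad jA_o\sinh c=m\gamma\Gamma_1B_o .
\end{equation}
These relations yield $M\gamma=k\beta$ and $2j+\Delta\gamma=\Delta\widetilde R\gamma$.

Next, $k\alpha\mom{\chi q}=2j+\Delta\gamma+k\int\chi T$, and by \eqref{outer}
\[
k\int_{\pm\sigma>1}T=\frac{j\pm\gamma J_\pm+YJ_\pm\big(k\beta\pm(m\mp c)\gamma\big)}{\zeta\mp c}.
\]
We add these two terms, using $\zeta^2-c^2=z+k$ and $Y(\zeta\pm c)=1-(m\mp c)Y$. The sum is
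\[
\frac{(2j+\Delta\gamma)\zeta+\Delta\gamma(m+\varkappa Y)}{z+k}+kS\beta,
\]
which proves the second identity. If $\beta=\gamma=0$, then $a=j=0$ and $v(\pm1)=0$. In that case \eqref{eqv} and \eqref{outer} give $v=0$.\fin

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Positivity reduces to an estimate of phases}\label{s22}

From now on $z=i\omega$ with $\omega>0$, unless stated otherwise. Then $\se$ and $\so$ lie in the first quadrant, and $Y,E,O$ lie in the fourth. Moreover,
\begin{equation}\label{elem}
\begin{gathered}
\omega=2x_1x_2=2\zeta_1\zeta_2,\qquad x_1^2=c^2+x_2^2,\qquad x_1^2\le\zeta_1^2\le x_1^2+k,\qquad 0<\arg\zeta\le\arg x<\frac\pi4,\\
\Re Y=\frac1{2\zeta_1},\qquad |\Im Y|\le\frac{\zeta_2}{4m^2},\qquad |\zeta+m|\le2\zeta_1 .
\end{gathered}
\end{equation}
The numbers $Y$ and $O$ lie in the discs with diameters $[0,\frac1{2m}]$ and $[0,O(0)]$. Since $S=\sum_\pm J_\pm Y/(\zeta\mp c)$ and $\Im\big((\zeta+m)(\zeta\mp c)\big)\ge\omega$, we have
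\begin{equation}\label{ImS}
-\Im S\ \ge\ \sum_\pm\frac{J_\pm\,\omega}{|\zeta+m|^2|\zeta\mp c|^2}\ \ge\ \frac{\omega}{16(m^4+\omega^2)} .
\end{equation}

\begin{lemma}\label{key}
For all $\omega>0$, we have $\Im M>0$ and $\Im(N/M)\le\frac35|\Im S|$.
\end{lemma}

\pf{Theorem \ref{passive}, assuming Lemma \ref{key}}
We have $M(0)>0$ and $M(\bar z)=\overline{M(z)}$. Also, $M(z)/z$ tends to a positive constant as $|z|\to\infty$ with $\Re z\ge0$. By Lemma~\ref{key}, $M$ avoids $(-\infty,0]$ on the boundary of every large half-disc. The argument principle shows that $M$ has no zero in $\{\Re z\ge0\}$. By Lemma~\ref{formula} with $\beta=0$, $\cL_b$ has no eigenvalue in that half-plane.

The operator $D_b\partial_\sigma^2-b\partial_\sigma-1$ generates an analytic semigroup on $X^0$ whose norm is at most $C(1+t^2)e^{-t}$, and $\cL_b$ is a relatively compact perturbation of it. Thus $\cL_b$ generates an analytic semigroup, and its spectrum in $\{\Re\lambda>-1\}$ consists of isolated eigenvalues. Exponential decay follows.

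By \eqref{moments} and Lemma~\ref{formula},
\[
\lambda\,\eta_b(\lambda)=1-\frac1\alpha\Big(S+\Delta\,\frac NM\Big).
\]
Hence $\Re\eta_b(i\omega/k)\ge\frac{2k}{5\alpha\omega}|\Im S|$. Together with \eqref{ImS}, symmetry and continuity, this is \eqref{eq:passive}.

Finally, $q=P_{b+\beta}-P_b$ is characterized by $\cL_bq-\beta P_b'-\beta q'+D(q)q''=0$. The implicit function theorem gives smoothness in $b$, and $\partial_bP_b=\cL_b^{-1}P_b'$.\fin

We turn to Lemma~\ref{key}. The factor $K$ is controlled by a maximum principle.

\begin{lemma}\label{K}
For all $\omega>0$, we have $\Im K\ge\omega/2$ and $|K|\ge K(0)\ge g$.
\end{lemma}

\pf{Lemma \ref{K}}
Let $\psi=\cosh c\sigma$, and let $v$ solve the even part of \eqref{eqv} with $a=1$ and $\gamma=0$:
\[
(z+c^2+k\chi)v-v''=\Gamma-\frac{kv(1)}{\cosh c}\,(1-\chi)\,\psi\quad\text{on }(0,\infty),\qquad v'(0)=0,\quad v(\infty)=0 .
\]
This problem is uniquely solvable because $A_e\ne0$, and the first relation in \eqref{evenodd} gives $v(1)=\Gamma_1/K$.

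A Darboux transformation removes the nonlocal term. Put
\[
\Psi=-\psi^2(v/\psi)',\qquad \Psi_\Gamma=-\psi^2(\Gamma/\psi)'>0,\qquad \mathcal Hf=k\chi f-\psi^2(\psi^{-2}f')' .
\]
The equation reads $\psi^{-2}\Psi'=\Gamma/\psi-zv/\psi-k\,(v/\psi)(\max(\sigma,1))$, and similarly $\psi^{-2}\Psi_\Gamma'=-k\chi\Gamma/\psi$. Differentiating, we find
\[
(z+\mathcal H)\Psi=\Psi_\Gamma,\quad\Psi(0)=0,\qquad\qquad \mathcal H\Psi_\Gamma=k\Gamma_1\cosh c\;\delta_1\ge0 .
\]
In particular $(z+\mathcal H)(\Psi_\Gamma-z\Psi)=\mathcal H\Psi_\Gamma$. All these functions vanish at infinity. By Kato's inequality, $(z+\mathcal H)f=F$ implies $\mathcal H|f|\le|F|$. The maximum principle then gives
\[
|\Psi|\le\Psi|_{z=0},\qquad |\Psi_\Gamma-z\Psi|\le\Psi_\Gamma .
\]
We integrate against $\psi^{-2}$ over $(1,\infty)$ and obtain $|1/K|\le1/K(0)$ and $|1-z/K|\le1$. The second inequality means that $\Re(K/z)\ge\frac12$.

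It remains to compare $K(0)$ with $g$. We have
\[
E(0)=\frac12\Big(\frac{\tanh c}{c}+\frac1{\cosh^2c}\Big)\ge\frac1{\cosh^2c},\qquad \cD(0)=\frac{(m+1)(m+\so_0)\tanh c}{2cm}.
\]
Thus $g\cD(0)=(k/m+k)/\cosh^2c\le m+kE(0)\le A_e(0)$.\fin

For the factor $R_o$ we use the identity
\begin{equation}\label{Z}
R_o=\frac{Z}{Z+k},\qquad Z=Z_1+iZ_2=z+\frac{m+\so_0-kY}{Y+O}.
\end{equation}
The numerator of the last fraction lies in the first quadrant and its denominator in the fourth. So $Z_2\ge\omega$ and $\Im R_o>0$. Let
\[
\theta=\arg(z+k),\qquad \theta_*=\min\big(\theta,\ \arctan(1.41/x_2)\big),
\]
and consider the following conditions:
\begin{align*}
&\text{(a)}\quad \arg R_o\le70^\circ\ \text{ and }\ \Im(KR_o)\ge g\Im R_o;\\
&\text{(b)}\quad \arg R_o\le\arg(KR_e)\le\pi;\\
&\text{(c)}\quad \arg M\le\pi-\theta_* .
\end{align*}

\begin{lemma}\label{reduc}
If {\rm(a)} and {\rm(b)} hold, then $\Re N\ge1$, $\Im M>0$ and $-\theta_*\le\arg N<\arg M$. If {\rm(c)} holds as well, then $\Im(N/M)\le0$.
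\end{lemma}

\pf{Lemma \ref{reduc}}
By \eqref{MNS},
\[
\frac{g}{2c\iota}\Im\big(M\overline{\widetilde R}\big)=\big[\Im(KR_o)-g\Im R_o\big]+\iota|R_o|^2\Im K+\frac{\se_0}{m}\Im\big(KR_e(1+\iota\overline{R_o})\big).
\]
The middle term is positive and the other two are nonnegative. Conditions (a) and (b) also give $\Im M>0$. Hence $\arg\widetilde R<\arg M<\pi$.

By \eqref{elem}, the arguments of $\zeta$ and of $m+\varkappa Y$ are at most $\arctan(\omega/2m^2)\le\theta$. The disc containing $Y$ gives $\arg(m+\varkappa Y)\ge-\arcsin\frac15>-12^\circ$. So both terms in the definition of $N$ lie in the convex sector $\{-102^\circ\le\arg\le\arg\widetilde R\}$, and $\arg N\le\arg\widetilde R$.

For the lower bound, write
\[
N=\iota R_oN_1+N_2,\qquad N_i=1+\frac{n_i}{z+k},\qquad n_1=\zeta,\quad n_2=\zeta+m+\varkappa Y .
\]
Both $n_i$ have arguments in $[0,\theta]$. Thus $\Re N_i\ge1$ and $-\theta\le\arg N_i\le0$. By \eqref{elem}, $\Re n_i\le2x_1+\frac{3k}{2x_1}\le(\omega+\frac32k)/x_2$, so that
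\begin{equation}\label{ImN}
-\Im N_i\le\frac{\omega\Re n_i}{\omega^2+k^2}\le\frac{2+\sqrt{13}}{4x_2}\le\frac{1.41}{x_2}.
\end{equation}
Since $0<\arg R_o<\pi/2$, it follows that $\Re N\ge1$ and $\arg N\ge-\theta_*$. Under (c) we get $0<\arg M-\arg N\le\pi$.\fin

To check the three conditions, we write
\begin{equation}\label{w}
KR_o=zwQ_o,\quad KR_e=zwQ_e,\qquad w=\frac1{1-\varphi},\quad Q_o=\frac{A_eR_o}{\zeta+\se},\quad Q_e=\frac{B_e}{\zeta+\se}.
\end{equation}
We have $\Re w>0$. Also $(\zeta+\se)\cosh x=\sqrt k\cosh\xi$, where $\xi=x+\log((\zeta+x)/\sqrt k)$ has a positive real part. If $x_2\le3\pi/4$, then $\Im\xi=x_2+\arg(\zeta+x)$ lies in $(0,\pi)$, so $\Im\varphi<0$. Therefore
\begin{equation}\label{argw}
-\pi/2<\arg w<0\qquad\text{whenever }x_2\le3\pi/4 .
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{The phase estimate holds at low frequency}\label{s23}

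\pf{Lemma \ref{key} for $x_2\le2.2$}
We verify (a), (b) and (c).

\step{Step 1: bounds on $O$.} With $\ell=1/O(0)$, we claim that
\begin{equation}\label{Obounds}
\tan|\arg O|\le\frac{\omega}{15+c^2}\le0.7,\qquad \so_0\ge\frac\ell3,\qquad \omega\le\omega_*:=1.08\,\ell^2 .
\end{equation}
Let $\Sigma_j=\sum_nn^2\pi^2\Lambda_n^{-j}$. The sequence $\Lambda_n^2/(\Lambda_n^2+\omega^2)$ is increasing, so \eqref{expan} and Chebyshev's inequality give $\tan|\arg O|\le\omega\Sigma_3/\Sigma_2$. The ratio $\Sigma_2/\Sigma_3$ equals $15$ at $c=0$. Its derivative with respect to $c^2$ is $3\Sigma_2\Sigma_4/\Sigma_3^2-2\ge1$. Since $15+c^2=x_1^2+(15-x_2^2)\ge2x_1\sqrt{10.16}$, the first bound follows.

The function $\so_0^2=c^2+\prod_n(1+c^2/n^2\pi^2)^{-2}$ is convex in $c^2$, with derivative $2/3$ at the origin. Its derivative is $2\so_0/\ell$, which gives the second bound.

For the third, put $s=2c$. Then $\ell=s(\cosh s-1)/(\sinh s-s)\ge2c$. This quotient is the mean of $2n+1$, $n\ge1$, with weights $s^{2n+1}/(2n+1)!$, so we also have $\ell\ge3+2c^2/(5+c^2)$. The first of these inequalities gives $\ell^2\ge9+c^2$ for $c^2\ge3$, and the second gives it for $c^2\le7$. Finally $\omega\le2x_2^2+c^2\le9.68+c^2$.

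\step{Step 2: $\arg R_o\le\min(\pi/4,\ \pi/2-\theta)$.} By \eqref{Z}, $R_o$ is a positive multiple of $|Z|^2+kZ_1+ikZ_2$. As $Z_2\ge\omega$, it is enough to prove that $Z_1>0$ and
\[
f:=Z_1^2+Z_2^2+k(Z_1-Z_2)\ge0 .
\]
Write $m+\so_0-kY=s_1+is_2$. We have $|\arg(Y+O)|\le\pi/4$, and $Y+O$ lies in the disc with diameter $[0,\frac1{2m}+\frac1\ell]$. Consequently
\begin{equation}\label{Z1}
Z_1\ge(s_1-s_2)\,\frac{m\ell}{m+\ell/2},\qquad s_1-s_2\ge\so_0+m-\frac{1+\sqrt2}{4}\,m\ge\frac\ell3+0.396\,m .
\end{equation}

If $m\le2.1\,\ell$, this gives $Z_1\ge0.448\,m\ell\ge0.21\,k$. Then $f\ge Z_1^2+kZ_1-k^2/4\ge0$.

If $m\ge2.1\,\ell$, we use instead $s_1\ge m/2+\ell/3$ and $s_2\le\omega/(8m)\le0.065\,\ell$. Then $s_1-s_2\ge m/2+\ell/4$, and \eqref{Z1} gives $Z_1\ge m\ell/2$. Moreover $s_2/s_1\le0.05$ and $\tan|\arg Y|\le\omega/(4m^2)<0.7$. Hence $\tan\arg(Z-z)\le0.78$, and $Z_2\le\omega_*+0.78Z_1$. We may assume that $Z_2>Z_1$, and then replacing $k$ by $m^2$ decreases $f$. We use $Z_2^2\ge4\omega_*Z_2-4\omega_*^2$ and $m^2\ge4\omega_*$. With $n=m/\ell$, this yields
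\[
f\ge Z_1^2+0.22\,m^2Z_1+3.12\,\omega_*Z_1-m^2\omega_*\ge\ell^4n\,(0.11\,n^2-0.83\,n+1.68).
\]
The last trinomial has a negative discriminant, so $f>0$.

\step{Step 3: conditions {\rm(a)} and {\rm(c)}.} We have $K=zw\,(1+kE/(\zeta+\se))$, and the last factor has a negative imaginary part. By \eqref{argw} and Lemma~\ref{K}, $0<\arg K<\pi/2$. By Step 2,
\[
\arg R_o\le\arg(KR_o)\le\min(\pi-\arg R_o,\ \pi-\theta).
\]
Since $|K|\ge g$, condition (a) follows.

Next, $Q_e=1-kY/(\zeta+\se)$ lies in the first quadrant. From $|z+k|\le|\zeta|^2\le|\zeta+m||\zeta+\se|$ we get $\Re((z+k)Q_e)\ge0$, that is, $\arg Q_e\le\pi/2-\theta$. By \eqref{w} and \eqref{argw}, $0<\arg(KR_e)\le\pi-\theta$. This proves (c) and the upper bound in (b).

\step{Step 4: the lower bound in {\rm(b)}.} If $\Im\xi\ge\pi/2$, then $\Re\varphi\le0$ and $\arg w\ge-\pi/4$. In that case $\arg(KR_e)\ge\pi/4\ge\arg R_o$.

Otherwise $x_2<\pi/2-\arg\zeta$. Since $KR_e/R_o=(B_e/B_o)(A_o/\cD)$, it suffices to prove that
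\begin{equation}\label{two}
\Im(B_o\overline{B_e})\le0\qquad\text{and}\qquad\Im(A_o\overline{\cD})\ge0 .
\end{equation}
Indeed, $B_e$ and $B_o$ lie in the first quadrant and $\Re A_o>0$. Also $\Im\cosh x>0$, so $\cC$ and $\cD$ lie in the fourth quadrant.

We have $\Im(B_o\overline{B_e})=\Im(\so\,\bar\se)+\Im\big(d\,\overline{(\zeta-kY)}\big)$. The first term is negative because $\tanh x$ lies in the first quadrant. From $\sinh2x=\sinh2x_1\cos2x_2+i\cosh2x_1\sin2x_2$ we see that
\[
\arg x\le\arg\sinh2x\le\max(\pi/2,2x_2)\le\pi-2\arg\zeta .
\]
Thus $0\le-\arg d\le\pi-3\arg\zeta$. By \eqref{elem}, $0\le\arg(\zeta-kY)\le\frac52\arg\zeta$. So the second term is nonpositive too.

For the other inequality, \eqref{expan} and \eqref{Obounds} show that $|d/d_0|$ and $|\cosh c/\cosh x|$ are at most $\cos\arg O$. If $|r|\le\cos\arg O$, then
\[
\Im\big(O\,\overline{(1-r)/z}\big)=\omega^{-1}\Re\big(O(1-\bar r)\big)\ge0 .
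\]
Since $E-O=(d_0-d)/z$, we obtain $\Im(O\bar\cC)\ge0$, $\Im(O\bar E)\ge0$ and $|\Im E|\ge|\Im O|$. Now expand $\Im(A_o\overline{\cD})$. The only term that can be negative is $k\Im(O\bar Y)\ge-\frac m2|\Im O|$. It is dominated by $\Im(\zeta\bar E)\ge m|\Im E|$. This proves \eqref{two}, and Lemma~\ref{reduc} concludes.\fin

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{The phase estimate holds at high frequency}\label{s24}

The resonances lie in this range. Here $\se$ and $\so$ are close to $x$, and we use the decay of $|\varphi|$ to absorb the remaining phases.

\pf{Lemma \ref{key} for $x_2\ge2.2$}
Let
\[
h=x_1-c,\qquad \delta=\arccos\frac1{1+h},\qquad \varepsilon=\frac{2\sqrt2}{2.2}\,\frac{x_1}{\exp(2x_1)-1}\le0.0352 .
\]
Then $|\se-x|$ and $|\so-x|$ are at most $2.2\,\varepsilon$, while $|x|\ge3.11$ and $|\zeta+x|\ge4.4$. We have $2ch=x_2^2-h^2$ and $\tan\arg(x+c)=h/x_2$. If $h\le1$, then $x_1\ge\max(2.92,\,2.42/h)$, and so $\varepsilon\le0.0133\,h$. Therefore
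\begin{equation}\label{small}
\arg(x+c)+4\varepsilon\le0.51\,h\quad\text{if }h\le1,\qquad\qquad \arg(x+c)+4\varepsilon\le\delta\quad\text{for all }h .
\end{equation}
For the last inequality, use $\delta\ge\sin\delta\ge\sqrt3\,h/2$ when $h\le1$, and $\delta\ge60^\circ$ when $h\ge1$.

\step{Step 1: $|\varphi|\le\cos\delta$, and hence $|\arg w|\le\pi/2-\delta$.} We have
\begin{equation}\label{phi}
\frac1{|\varphi|}\ge\frac{\sinh x_1}{\cosh c}=\tanh c\cosh h+\sinh h .
\end{equation}
If $h^2\ge3.5$, then $\sinh h\ge1+h$. If $h^2\le3.5$, then $\sinh c\sinh h\ge\frac12(4.84-h^2)(1+h^2/6)\ge1$, which is equivalent to $\tanh c\cosh h\ge1$. In both cases $1/|\varphi|\ge1+h$.

\step{Step 2: the phases of $Q_o$, $Q_e$ and $R_o$; condition {\rm(b)}.} Put
\[
Q=\frac{x+m}{\zeta+m}=1-\frac{k}{(\zeta+x)(\zeta+m)},\qquad B_*=(\zeta+x)Q,\qquad A_*=\frac{(\zeta+x)(\zeta+c)}{x+c}.
\]
Since $\Re((\zeta+x)(\zeta+m))\ge2k$, the number $Q$ lies in the disc with diameter $[\frac12,1]$. Thus
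\begin{equation}\label{Q}
0\le\arg Q\le\min\big(\arcsin\tfrac13,\ \arg(x+c)\big),\qquad |Q|\ge\frac{m+c}{2m}.
\end{equation}
We have $B_*=x+(\zeta-kY)$, so $|B_*|\ge|x|$. Hence $B_e/B_*$ and $B_o/B_*$ have arguments at most $0.71\varepsilon$ in absolute value. For $(\zeta+\se)/(\zeta+x)$ the corresponding bound is $0.51\varepsilon$.

With $\varrho=k/(zA_*)=(\zeta-x)/((x-c)(\zeta+c))$, a direct computation gives
\[
\frac{A_e}{A_*}=1+(c-\se_0)\varrho+\frac{(\zeta-c)(\se-x)}{(\zeta+x)(x-c)},\qquad
\frac{A_o}{A_*}=1-(\so_0-c)\varrho+\frac{(\zeta-c)(\so-x)}{(\zeta+x)(x-c)} .
\]
In each formula the last term has modulus at most $\varepsilon$. We have $\Im\varrho\le0$ and $1/|\varrho|\ge|x-c|\ge\max(2.2,\,3.11-c)$. Also $0<c-\se_0\le0.28$ and $0<\so_0-c\le1/(1+c)$. The terms containing $\varrho$ therefore have moduli at most $0.13$ and $1/3$, and
\[
-10^\circ\le\arg(A_e/A_*)\le1.2\,\varepsilon,\qquad -1.51\,\varepsilon\le\arg(A_o/A_*)\le22^\circ .
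\]
Set $\vartheta=\arg Q+4\varepsilon$. Adding up these bounds, we find
\begin{equation}\label{phases}
\begin{gathered}
-\pi/2<\arg Q_o\le\vartheta,\qquad |\arg Q_e-\arg Q|\le1.3\,\varepsilon,\\
\arg R_o\le\arg Q+\arg(x+c)+2.3\,\varepsilon<70^\circ .
\end{gathered}
\end{equation}
By \eqref{small} and \eqref{Q}, $\vartheta\le\delta$ and
\begin{equation}\label{vartheta}
\vartheta\le\min(0.49,\ 0.51\,h)\le\frac{h}{1+h}=1-\cos\delta .
\end{equation}
Step 1 and \eqref{w} give $\delta+\arg Q-1.3\varepsilon\le\arg(KR_e)\le\pi-\delta+\vartheta$. In view of \eqref{small} and \eqref{phases}, this proves (b).

\step{Step 3: condition {\rm(a)}.} If $|\varphi|\le r<1$, then $w$ lies in the disc of center $1/(1-r^2)$ and radius $r/(1-r^2)$. Let $\Xi$ be any number with $-\pi/2<\arg\Xi\le\vartheta$ and $\arg(zw\Xi)>\pi/2$. Then
\begin{equation}\label{disc}
\Im(zw\Xi)\ge\omega|\Xi|\,\Re\big(w\exp(i\vartheta)\big)\ge\omega|\Xi|\,\Theta(r),\qquad \Theta(r)=\frac{\cos\vartheta-r}{1-r^2}.
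\end{equation}
By \eqref{vartheta} and $\cos\vartheta\ge1-\vartheta^2/2$, we have $\Theta(\cos\delta)\ge\frac12$.

If $\arg(KR_o)\le\pi/2$, then (a) follows from Lemma~\ref{K}. Otherwise we apply \eqref{disc} to $\Xi=Q_o$. We have $\omega|Q_o|=|R_o|\,|zA_e/(\zeta+\se)|$, and
\[
\frac{zA_e}{\zeta+\se}=(x-\se_0)(\zeta+\se_0)-\se_0d_0+\frac{k(\zeta+\se_0)(\se-x)}{(\zeta+\se)(\zeta+x)} .
\]
This has modulus at least $m|x-\se_0|-2.2\,\varepsilon m\ge0.964\,m|x-\se_0|$. On the other hand $g\sin\arg R_o\le1.88\,md_0$. So it is enough to find an admissible $r$ with
\[
|x-\se_0|\,\Theta(r)\ge1.96\,d_0 .
\]
If $c\ge1$, then $d_0\le0.56$, and $r=\cos\delta$ works. If $c\le1$, then $|x-\se_0|/d_0\ge(3.11-c^2)(1+\frac23c^2)\ge3.11$. The function $\cosh c/\sinh\sqrt{c^2+4.84}$ increases on $[0,1]$ and stays below $0.28$ there. By \eqref{phi} we may take $r=0.28$, and $\Theta(0.28)\ge0.65$. This proves (a).

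\step{Step 4: condition {\rm(c)} holds if $x_2\le3\pi/4$ or $h\ge1/2$.} We have $\arg M\le\pi/2+\arg w+\vartheta$. If $x_2\le3\pi/4$, we conclude by \eqref{argw}, since $\theta_*+\vartheta<\pi/2$. If $x_2>3\pi/4$, then $\theta_*\le0.54$, and it suffices to check that
\[
\delta\ge0.54+\min(0.49,\ 0.51\,h)\qquad\text{for }h\ge1/2 .
\]
This is true because $\delta$ is an increasing concave function of $h$ that exceeds $0.84$ at $h=1/2$ and $1.03$ at $h=0.96$. In these cases Lemma~\ref{reduc} concludes.

\step{Step 5: the resonant case $x_2>3\pi/4$, $h<1/2$.} Here $\Im(N/M)$ may be positive, and we compare it with $|\Im S|$. We have $c>5$. So $\varepsilon<3\cdot10^{-4}$, and each of $\iota$, $1-\Delta$, $\so_0-c$ and $c-\se_0$ is below $5\cdot10^{-4}$. By Step 2, $Q_o/Q$ and $Q_e/Q$ are within $2\cdot10^{-3}$ of $1$, and $|R_o|\le2$.

Write $M=2c+zw\Xi$ with $\Xi=(mQ_o\coth c+cQ_e)/k$. From \eqref{Q}, from \eqref{ImN} with $\varkappa\le2cm(1/\Delta-1)$, and from \eqref{ImS}, we get
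\[
|\Xi|\ge0.99\,\frac{(m+c)^2}{2mk},\qquad -\Im N\le1.01\,\frac{\omega(\zeta_1+m)}{\omega^2+k^2},\qquad |\Im S|\ge0.99\,\frac{\omega(\zeta_1+c)^2}{4\zeta_1^2(\omega^2+k^2)} .
\]
Suppose that $\Im(N/M)>0$. By Lemma~\ref{reduc}, this forces $\Im N<0$ and $\arg M>\pi/2$. Then \eqref{disc} gives $\Im M\ge\omega|\Xi|/2$. In other words, $1/M$ lies in the disc of center $-i/(\omega|\Xi|)$ and radius $1/(\omega|\Xi|)$. As $\Re N\ge1$,
\[
\Im\frac NM\le\frac{|N|-\Re N}{\omega|\Xi|}\le\frac{(\Im N)^2}{2\omega|\Xi|} .
\]
We use $(\zeta_1+m)/(\zeta_1+c)\le2m/(m+c)$, $\zeta_1^2\le x_1^2+k$ and $x_1\le1.1\,c$, and conclude that
\[
\frac{\Im(N/M)}{|\Im S|}\le17\,\frac{m^3}{(m+c)^4}\,\frac{k(x_1^2+k)}{\omega^2+k^2}\le17\cdot\frac{27}{256\,c}\Big(\frac{x_1}{4x_2}+1\Big)\le1.8\,\Big(\frac{1.1}{8.8}+\frac15\Big)<\frac35 .
\]
This completes the proof of Lemma~\ref{key}, and thus of Theorem~\ref{passive}.\fin

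%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{The linearized coupled system is uniformly invertible}\label{s25}

Let $\cW$ be the space of pairs $\bw=(u,q)$ on $t\in(0,\infty)$ that satisfy \eqref{pertu}, with $u=0$ at the walls, and for which
\[
\|\bw\|=\|u\|_{L^2(0,\infty;H^2(\Omega))}+\|q\|_{H^1(\Omega;\cP_\infty)}<\infty .
\]
Let $\cF=L^2(0,\infty;H^1(\Omega;X^0))$ and $\cF_0=\{F\in\cF:\mom F=0\}$. We now allow $b$ to depend on $y$, and later on $t$. Set
\[
\cT_b\bw=\partial_tq-\cL_bq+G_0\,\partial_yu\,P_b' .
\]
By \eqref{moments}, the first moment $\mom{\cT_b\bw}=\partial_t\mom q+\mom{\chi q}-G_0\partial_yu$ does not depend on $b$. We denote by $\cW_0$ the set of $\bw\in\cW$ for which this moment and the initial data vanish.

\begin{lemma}\label{linear}
Let $b\in C^1(\overline\Omega)$ be positive. Then $\cT_b:\cW_0\to\cF_0$ is an isomorphism, and $\|\bw\|\le C\|\cT_b\bw\|_\cF$ on $\cW_0$. The constant depends on $\alpha$, $G_0$, $\min b$ and $\|b\|_{C^1}$, but not on $\rho>0$ or $\mu\ge0$. The same estimate holds for pairs defined on a bounded interval $(0,T)$.

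If $b$ is constant, the statement remains true with the weight $e^{\nu t}$ in all norms, provided that $\nu(1+\rho)$ is small enough, independently of $\mu$.
\end{lemma}

\pf{Lemma \ref{linear}}
By Theorem~\ref{passive} there is $\nu_1>0$ such that, for $\Re\lambda\ge-\nu_1$ and $b$ in a compact subset of $(0,\infty)$,
\begin{equation}\label{resolvent}
(1+|\lambda|)\,\|(\lambda-\cL_b)^{-1}F\|_{X^0}+\|(\lambda-\cL_b)^{-1}F\|_{X^2}\le C\|F\|_{X^0}.
\end{equation}
The derivative of the resolvent with respect to $b$ obeys the same bound. By \eqref{moments},
\[
\lambda\mom{(\lambda-\cL_b)^{-1}F}=\mom F-\mom{\chi(\lambda-\cL_b)^{-1}F}.
\]
So if $\mom F=0$, then $\mom{(\lambda-\cL_b)^{-1}F}$ and its derivative in $b$ are bounded by $C(1+|\lambda|)^{-2}\|F\|_{X^0}$. In the same way,
\[
|\eta_b|\le C(1+|\lambda|)^{-1},\qquad |\partial_b\eta_b|+|\partial_\lambda\eta_b|\le C(1+|\lambda|)^{-2}.
\]
For small $c_1>0$, apply the minimum principle to $\Re(\eta_b-c_1/(1+\lambda))$ in the right half-plane, using \eqref{eq:passive}. Then use the bound on $\partial_\lambda\eta_b$ and decrease $\nu_1$. This gives $c_0>0$ such that
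\[
\Re\eta_b(\lambda)\ge c_0(1+|\lambda|)^{-2}\qquad\text{for }\Re\lambda\ge-\nu_1 .
\]

After a Laplace transform in time, the equation $\cT_b\bw=F$ becomes
\begin{equation}\label{bvp}
\hat q=(\lambda-\cL_b)^{-1}(\hat F-G_0\,\partial_y\hat u\,P_b'),\qquad
\rho\lambda\hat u=\partial_y(A\,\partial_y\hat u+f),\qquad \hat u(0)=\hat u(1)=0 .
\end{equation}
Here $A=\mu+G_0\eta_{b(y)}(\lambda)$ and $f=\mom{(\lambda-\cL_b)^{-1}\hat F}$. With $a=\mu+G_0c_0(1+|\lambda|)^{-2}$, we have
\[
\Re A\ge a,\qquad |\partial_yA|\le Ca,\qquad \|f\|_{H^1}\le Ca\|\hat F\|_{H^1(\Omega;X^0)} .
\]
For $\Re\lambda\ge0$, the Lax--Milgram theorem gives a unique solution $\hat u\in H^2\cap H^1_0$. We test the equation against the conjugates of $\hat u$ and $\partial^2_{yy}\hat u$ and take real parts. Both times the term containing $\rho$ has a favorable sign. Hence, in $L^2(\Omega)$,
\begin{equation}\label{energy}
a\|\partial_y\hat u\|\le\|f\|,\qquad a\|\partial^2_{yy}\hat u\|\le\|\partial_yA\|_{L^\infty}\|\partial_y\hat u\|+\|\partial_yf\| .
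\end{equation}
Thus $\|\hat u\|_{H^2}\le C\|\hat F\|_{H^1(\Omega;X^0)}$, and \eqref{resolvent} bounds $\hat q$. The Paley--Wiener theorem gives the first assertion, and shows that $\cT_b^{-1}$ is causal.

To pass to $(0,T)$, it remains to see that a solution with $F=0$ on $(0,T)$ vanishes. Multiply it by a cut-off function equal to $1$ on $[0,T']$, where $T'<T$. Its Laplace transform solves \eqref{bvp} with source terms of size $e^{-T'\Re\lambda}$. For general source terms, \eqref{energy} loses at most a power of $|\lambda|$. By the Paley--Wiener theorem, the solution vanishes on $(0,T')$.

Finally, let $b$ be constant and $-\nu\le\Re\lambda\le0$. The second inequality in \eqref{energy} acquires the extra term $\nu\rho\|\hat u\|$. For $|\lambda|\le1$ this term is at most $\nu\rho\|\partial^2_{yy}\hat u\|$. For $|\lambda|\ge1$ we have $|A|\le Ca|\lambda|$, so by \eqref{bvp} it is at most $\nu(Ca\|\partial^2_{yy}\hat u\|+\|\partial_yf\|)$. In both cases it can be absorbed when $\nu(1+\rho)$ is small. Solvability follows from the Fredholm alternative.\fin

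Initial data, and sources with a nonzero first moment, are handled by an auxiliary Maxwell fluid.

\begin{lemma}\label{lift}
{\rm(i)} Let $F\in\cF$ with $\mom F\in H^1(0,\infty;H^1(\Omega))$. There exists $\bw^\flat\in\cW$ with zero initial data such that $\cT_b\bw^\flat-F\in\cF_0$ and $\|\bw^\flat\|\le C\|\mom F\|_{H^1(0,\infty;H^1(\Omega))}$. The constant is independent of $\rho$ and $\mu$.

{\rm(ii)} Let $(u_0,q_0)$ and $\epsilon$ be as in \eqref{data}. There exists $\bw^\flat\in\cW$ with these initial data such that $\cT_b\bw^\flat\in\cF_0$ and $\|e^{\nu t}\bw^\flat\|\le C\epsilon$. The constants $\nu>0$ and $C$ are independent of $\mu$.
\end{lemma}

\pf{Lemma \ref{lift}}
Fix $\psi\in C_c^\infty(\{|\sigma|>1\})$ with $\int\psi=0$ and $\mom\psi=1$. Take $(u_0,q_0)=0$ in case (i), and $F=0$ in case (ii). By the trace theorem, $q_0-\mom{q_0}\psi$ has an extension $q^\flat\in H^1(\Omega;\cP_\infty)$ that vanishes for $t\ge1$, has zero first moment, and has norm at most $C\|q_0\|_{H^1(\Omega;X^1)}$. Let $f=\mom F-\mom{\chi q^\flat}$ and solve
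\[
\rho\,\partial_tv=\mu\,\partial^2_{yy}v+\partial_ys,\qquad \partial_ts+s=G_0\,\partial_yv+f,\qquad (v,s)|_{t=0}=(u_0,\mom{q_0}),
\]
with $v=0$ at the walls. Then $\bw^\flat=(v,q^\flat+s\psi)$ satisfies \eqref{pertu}, and $\mom{\cT_b\bw^\flat}=\mom F$. By the equation for $s$, it suffices to bound $v$ in $L^2(0,\infty;H^2)$, with the weight in case (ii).

Expand $v$ in a sine series, and $s$ and $f$ in cosine series. For $\kappa=n\pi$, $n\ge1$,
\[
\rho\dot v_n=-\mu\kappa^2v_n-\kappa s_n,\qquad \dot s_n=-s_n+G_0\kappa v_n+f_n .
\]
The energy $\mathcal E=\rho G_0v_n^2+s_n^2$ satisfies $\frac12\dot{\mathcal E}+\mu G_0\kappa^2v_n^2+s_n^2=f_ns_n$. For zero initial data we apply this identity to $(v_n,s_n)$ and to $(\dot v_n,\dot s_n)$. The initial value of the latter is $(0,f_n(0))$. We get $\|s_n\|_{H^1}\le C\|f_n\|_{H^1}$, and hence $\kappa\|v_n\|_{L^2}\le C\|f_n\|_{H^1}$. Multiplying by $\kappa$ and summing the squares proves (i).

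When $f_n=0$, we have $\mathcal E(t)\le Ce^{-4\nu t}\mathcal E(0)$, uniformly in $n$ and $\mu$. For $\mu\ge1$ this is immediate. For $\mu\le1$, note that
\[
\frac{d}{dt}\frac{v_ns_n}{\kappa}=G_0v_n^2-\frac{v_ns_n}{\kappa}-\frac{\mu\kappa v_ns_n+s_n^2}{\rho},
\]
so $\mathcal E$ minus a small multiple of $v_ns_n/\kappa$ is a strict Lyapunov function. This decay controls the contribution of the initial data, because $\sum_n\kappa^4(v_n(0)^2+s_n(0)^2)\le C\epsilon^2$. By Duhamel's formula, it also gives the weighted form of the bound $\|s_n\|_{H^1}\le C\|f_n\|_{H^1}$ for zero data. This proves (ii).\fin

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Completion of the proof of Theorem~\ref{main}}\label{s26}

For $\bw=(u,q)$ and $\tilde\bw=(\tilde u,\tilde q)$, put
\[
\cN(\bw,\tilde\bw)=-G_0\,\partial_yu\,\tilde q'+D(q)\,\tilde q'' .
\]
Its first moment vanishes, since $\int\tilde q=0$. For fixed $y$, the two products are bounded bilinear maps into $L^2(0,\infty;X^0)$, on $L^2(0,\infty)\times\cP_\infty$ and on $\cP_\infty\times\cP_\infty$ respectively. As $\Omega$ is one-dimensional, $\cN$ is bounded from $\cW\times\cW$ to $\cF_0$, with or without the weight $e^{\nu t}$.

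Take $\bw^\flat$ from Lemma~\ref{lift}(ii). Problem \eqref{pert} is equivalent to
\[
\bw=\bw^\flat+\cT_b^{-1}\big(\cN(\bw,\bw)-\cT_b\bw^\flat\big).
\]
If $\epsilon_0$ is small, Lemma~\ref{linear} and the contraction principle give a solution with $\|e^{\nu t}\bw\|\le C\epsilon$. The decay of $q$ follows from the embedding of $\cP_\infty$. The decay of $u$ follows from
\begin{equation}\label{uH1}
\frac\rho2\,\frac{d}{dt}\|\partial_yu\|_{L^2}^2\le\|\partial_y\mom q\|_{L^2}\,\|\partial^2_{yy}u\|_{L^2},
\end{equation}
which is a consequence of \eqref{pertu}. Since $D(p)$ stays close to $D_b>0$, the maximum principle for \eqref{sysp} gives $p\ge0$.

Let $\bw+\tilde\bw$ be another strong solution with the same data, and let $n(T)$ be the norm of $\tilde\bw$ on $(0,T)$. Then $\cT_b\tilde\bw=\cN(\bw,\tilde\bw)+\cN(\tilde\bw,\bw)+\cN(\tilde\bw,\tilde\bw)$. Lemma~\ref{linear} gives
\[
n(T)\le C\big(\|\bw\|+n(T)\big)\,n(T).
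\]
The constant is independent of $T$, because $\tilde\bw$ vanishes initially. Since $n$ is continuous, $n(0)=0$ and $\|\bw\|$ is small, we conclude that $n\equiv0$.\fin

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The limit $\rho\to\infty$}\label{s3}

The number $\rho$ is proportional to the square of the gap width \cite[Appendix]{CCGL}. When it is large, the velocity evolves on the time scale $s=t/\rho$, much more slowly than the blocks. One then expects the generalized Newtonian equation
\begin{equation}\label{GN}
\partial_s\bar U=\partial_y\big[\tau_\infty(G_0\,\partial_y\bar U)+\mu\,\partial_y\bar U\big],\qquad \bar U(s,0)=0,\quad\bar U(s,1)=V,\quad \bar U(0,\cdot)=U_0 .
\end{equation}
For $\alpha<1/2$ this is the equation of a yield stress fluid. We justify it for fully yielded flows.

\begin{theorem}\label{macro}
Let $\alpha,G_0,V>0$ and $\mu\ge0$. Let $U_0\in C^\infty(\overline\Omega)$ satisfy $U_0(0)=0$, $U_0(1)=V$ and $\partial_yU_0>0$ on $\overline\Omega$. Assume that its derivatives of even order $\ge2$ vanish at the walls, and let $p_0=P_{G_0\partial_yU_0}$. Then \eqref{GN} has a global smooth solution $\bar U$. There exist $\rho_0$ and $C$ such that, for $\rho\ge\rho_0$, system \eqref{sys} has a unique global strong solution, and for all $t\ge0$
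\[
\|U(t)-\bar U(t/\rho)\|_{H^1(\Omega)}\le\frac C\rho,\qquad \big\|p(t)-P_{G_0\partial_y\bar U(t/\rho)}\big\|_{H^1(\Omega;X^1)}\le\frac C{\sqrt\rho}.
\]
As $t\to\infty$, this solution converges to the Couette flow in the same norms.
\end{theorem}

\pf{Theorem \ref{macro}}
The function $B=G_0\partial_y\bar U$ must solve $\partial_sB=\partial^2_{yy}(G_0\tau_\infty(B)+\mu B)$ with Neumann conditions. Its initial value has a smooth even periodic extension. By the maximum principle, $B$ stays in the range of its initial value, which is a compact subset of $(0,\infty)$. By Theorem~\ref{passive}, the equation is uniformly parabolic there. Classical theory \cite{LSU} gives a global smooth solution with bounded derivatives of all orders. The $L^2$ estimate and interpolation show that $B-G_0V$ and all its derivatives decay exponentially. We recover $\bar U$ by integrating in $y$.

Let $\bar b(t,y)=B(t/\rho,y)$, and write $U=\bar U(t/\rho)+u$ and $p=P_{\bar b}+q$. Then $\bw=(u,q)$ must have zero initial data and satisfy \eqref{pertu} together with
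\[
\cT_{\bar b}\bw=\cN(\bw,\bw)+F,\qquad F=-\partial_tP_{\bar b}.
\]
For $\rho\ge1$, the change of variable $t=\rho s$ gives $\|F\|_\cF+\|\mom F\|_{H^1(0,\infty;H^1(\Omega))}\le C\rho^{-1/2}$.

We claim that $\cT_{\bar b}:\cW_0\to\cF_0$ has an inverse that is bounded uniformly in $\rho$. Given $\varepsilon>0$, choose $0=s_0<\dots<s_I=\infty$ such that $B(s)$ stays within $\varepsilon$ of $b_i=B(s_i)$ in $C^1(\overline\Omega)$ for $s\in[s_i,s_{i+1})$. The number $I$ does not depend on $\rho$. The operator $\cT_{\bar b}-\cT_{b_i}$ acts pointwise in time. Its norm is at most $C$ at all times, and at most $C\varepsilon$ on $(\rho s_i,\rho s_{i+1})$. For $\bw\in\cW_0$, let $n_i$ be its norm on $(0,\rho s_i)$. Lemma~\ref{linear}, applied to $b_i$, gives
\[
n_{i+1}\le C\big(\|\cT_{\bar b}\bw\|_\cF+n_i+\varepsilon\,n_{i+1}\big),
\]
with $C$ independent of $i$, $\varepsilon$ and $\rho$. We fix $\varepsilon=1/(2C)$, and obtain $\|\bw\|\le C'\|\cT_{\bar b}\bw\|_\cF$ by induction on $i$. The same bound holds along the segment joining $\bar b(0,\cdot)$ to $\bar b$. The method of continuity then proves the claim.

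Take $\bw^\flat$ from Lemma~\ref{lift}(i). For large $\rho$, the map
\[
\bw\mapsto\bw^\flat+\cT_{\bar b}^{-1}\big(\cN(\bw,\bw)+F-\cT_{\bar b}\bw^\flat\big)
\]
is a contraction on a ball of radius $C\rho^{-1/2}$ in $\cW$. This gives the solution and the bound on $p$. By \eqref{uH1}, $\rho\|\partial_yu(t)\|^2_{L^2}\le C\|\bw\|^2\le C/\rho$, which is the bound on $U$. Uniqueness and positivity follow as in Section~\ref{s26}. Finally, every element of $\cW$ tends to zero in $H^1(\Omega)\times H^1(\Omega;X^1)$ as $t\to\infty$, and $B$ tends to $G_0V$.\fin

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
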